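\documentclass[a4paper,12pt]{amsart}
\usepackage{hyperref,mathrsfs,amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\trace}{trace}
\newcommand{\dif}{\mathrm{d}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic morphisms on Einstein--Weyl four-manifolds]
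{Twistorial and nontwistorial harmonic morphisms\\ on Einstein--Weyl four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\section*{Abstract}
\begin{quote}
{\footnotesize We classify the submersive harmonic morphisms from a real Einstein--Weyl
space of dimension four to an arbitrary Weyl space of dimension three
(Theorem \ref{thm:4to3}). Exactly one new type appears. It is never twistorial, so
a question of Loubeau and Pantilie has a negative answer. We also prove that their
theorem on five foliations by surfaces holds with three foliations, and fails with two
(Theorem \ref{thm:three}).}
\end{quote}

\section*{Introduction}

A map between Weyl spaces is a harmonic morphism if its composition with every local
harmonic function is harmonic. This extension of the Riemannian notion (see \cite{BW})
is due to E.~Loubeau and R.~Pantilie \cite{LP}.

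For maps between Riemannian manifolds with Einstein domain of dimension four, the picture
is well understood. If the fibres are surfaces, the map is holomorphic for a Hermitian
structure \cite{Woo}. If the fibres are curves, it is of Killing type, of warped product
type, or given by a Beltrami field \cite{Pan}, \cite{PW-new} (cf.\ \cite{Bry},
\cite{PW-d}). All these maps are twistorial \cite{PW-sd}.

For a four-dimensional Einstein--Weyl domain, \cite{LP} contains two main theorems
(we follow the numbering of the arXiv version). Theorem 6.4 there characterises the spaces
which carry, locally, five foliations by surfaces producing harmonic morphisms.
Theorem 6.6 describes the harmonic morphisms to a three-dimensional Weyl space,
\emph{provided that the codomain is Einstein--Weyl too}. For a general codomain,
\cite[Remark 6.3]{LP} leaves open the following question: \emph{Is every such harmonic
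morphism locally twistorial, for some Weyl connection on its codomain}? The subsequent
papers \cite{LP2} and \cite{BP} treat the nonintegrable twistorial structures of
Eells--Salamon type and the $\mathcal H$-spaces, respectively. As far as we know, the
question has remained unanswered.

Here we remove the hypothesis on the codomain, and we find the optimal number of
foliations. We work with positive definite structures. This restriction cannot be
dropped: in the complex analytic category, where \cite[Theorem 6.6]{LP} is stated, there
are further examples (Remark \ref{rem:complex}), which we do not classify.

In Section \ref{s:eq} we write the Einstein--Weyl equations of the domain in terms of the
harmonic morphism. In Section \ref{s:constr} we construct Einstein--Weyl spaces from two
Beltrami fields coupled to a connection and to the metric of a three-manifold. We show
that these data do not form a finite-dimensional family.

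Section \ref{s:fibres} contains the main step, which is a converse to this construction.
As in \cite{PW-d}, the equations are made algebraic in a coordinate along the fibres. In
the present setting they have poles, and the proof consists in removing them. In Section
\ref{s:curv} we study how a harmonic morphism to a surface restricts the self-dual part
of the curvature.

These results are put together in Section \ref{s:main}, where we prove the following for
an Einstein--Weyl space of dimension four.

$\bullet$ At each point, the number of germs of two-dimensional foliations which produce
harmonic morphisms is either at most two or infinite, and two is attained
(Theorem \ref{thm:three}).

$\bullet$ A submersive harmonic morphism to a three-dimensional Weyl space has
Einstein--Weyl codomain, or is of Killing type, or is given by the construction of Section
\ref{s:constr} (Theorem \ref{thm:4to3}).

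$\bullet$ The answer to the above question is negative precisely for the last type, an
explicit instance of which is a projection $\R\times S^3\to S^3$ (Example \ref{exm:S3}).
The answer is affirmative if the domain is compact, or if its scalar curvature is not
identically zero (Corollary \ref{cor:twist}).

\section{Harmonic morphisms and the Einstein--Weyl equations}\label{s:eq}

Throughout, manifolds are connected, all objects are real analytic, and conformal
structures are positive definite. Once a metric is chosen, we identify vectors with
one-forms. We put $X\odot Y=\frac12(X\otimes Y+Y\otimes X)$.

The Lee form $\alpha$ of a Weyl connection $D$, with respect to a representative $g$, is
defined by $Dg=-2\alpha\otimes g$, and $\dif\alpha$ is the Faraday form of $D$. In
dimension $m$ we have
\begin{equation}\label{e:ric}
\begin{split}
\sym\Ric^D&=\cR-\bigl(\dv_g\alpha+(m-2)|\alpha|^2\bigr)g\,,\quad\text{where}\\
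\cR&=\Ric^g-(m-2)\bigl(\sym\nabla^g\alpha-\alpha\otimes\alpha\bigr)\,.
\end{split}
\end{equation}
Thus $D$ is Einstein--Weyl if and only if $\cR$ is proportional to $g$.

Let $\phi:(M^4,c_M,D^M)\to(N^3,c_N,D^N)$ be a horizontally conformal submersion, with
horizontal distribution $\H$. Working locally, choose an orientation of $N$ and a
representative $h$ of $c_N$. Omitting pull-backs, $c_M$ has a representative
$$g=h+\eta^2\,,$$
where $\eta$ is dual to a vertical unit vector field $U$. Let $\alpha$ and $\nu$ be the Lee
forms of $D^M$ and $D^N$ with respect to $g$ and $h$.

We regard horizontal vector fields as sections of $\phi^*TN$. The symbols $\cdot$,
$\times$ and $*$ refer to $h$. A dot over a letter denotes the derivative along $U$, so that
$Y$ is basic if and only if $\dot Y=0$. We write $\nabla$ for the derivative in horizontal
directions given by the Levi-Civita connection of $h$, and $\dv$, $\curl$ for the associated
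operators. For a function $u$ and a horizontal $Y$, put
$$\cD u=\nabla u-u\nu\,,\qquad \Dv Y=\dv Y+\nu\cdot Y\,.$$
Define horizontal forms $\kappa$, $w$, $K$, $F$, $A$, $B$ by
\begin{gather*}
\dif\eta=\eta\wedge\kappa+*w\,,\qquad K=\kappa-\nu\,,\qquad F=\curl\nu\,,\\
A=K+w\,,\qquad B=K-w\,.
\end{gather*}
The identities $\dif^2\eta=0$ and $\dif^2u=0$ read
\begin{gather}
\dot w=\curl K+F\,,\qquad \Dv w+K\cdot w=0\,,\label{e:bianchi}\\
(\nabla u)^{\textstyle\cdot}=\nabla\dot u-\dot u\,\kappa\,,\qquad
\curl\nabla u=-\dot u\,w\,.\label{e:comm}
\end{gather}

\begin{rem}\label{rem:AB}
1) Replacing $h$ by $e^{2u}h$ subtracts $\dif u$ from both $\kappa$ and $\nu$, and leaves
the one-forms $A$, $B$ unchanged. Reversing either $\eta$ or the orientation of $N$
interchanges $A$ and $B$. Reversing both leaves them unchanged.

2) The forms $A$, $B$ are the differences $D_\pm-D^N$, where $D_\pm$ are the partial
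connections of \cite{Cal-sds}, \cite[Example 4.3]{LP}; indeed, these have Lee forms
$\kappa\pm w$. The map $\phi$ is twistorial for a Weyl connection on $N$ exactly when that
connection pulls back to $D_+$ (or to $D_-$, for the other orientation of $M$). Hence,
locally, \emph{$\phi$ is twistorial for some orientation of $M$ and some Weyl connection
on $N$ if and only if $A$ or $B$ is basic}.
\end{rem}

By the fundamental equation \cite[Theorem 1.9, Proposition 2.2]{LP}, $\phi$ is a harmonic
morphism if and only if $2\alpha|_\H=\kappa+\nu$; that is,
\begin{equation}\label{e:alpha}
\alpha=\nu+\tfrac12K+b\,\eta
\end{equation}
for some function $b$. We assume this from now on, and put $E=2\cD b$. By \eqref{e:comm},
\begin{equation}\label{e:E}
\curl E+E\times\nu=-2\dot b\,w-2bF\,,\qquad \dot E=2\nabla\dot b-2\dot b\,(\kappa+\nu)\,.
\end{equation}

\begin{prop}[cf.\ {\cite[Lemma 5.5]{LP}}]\label{prop:EW}
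The connection $D^M$ is Einstein--Weyl if and only if there is a function $\sigma$ such
that, with $\tau=\sigma-\Dv\nu$,
\begin{align}
\cR^N&=\tfrac12A\odot B+\sigma h\,,\label{e:EW1}\\
E&=\curl w-K\times w-\dot K\,,\label{e:EW2}\\
2\dot b-2b^2+\tau&=\Dv K+|w|^2\,.\label{e:EW3}
\end{align}
In this case $\cR^M=(\sigma-\frac12|w|^2)g$, and $\sigma$, $\tau$, $A\odot B$, $|A||B|$ are
basic. Moreover, $D^N$ is then Einstein--Weyl if and only if $A\equiv0$ or $B\equiv0$.
\end{prop}

\begin{proof}
For basic $X$, $Y$, the Levi-Civita connection of $g$ is given by
\begin{align*}
\nabla^g_XY&=\nabla_XY-\tfrac12\bigl(w\cdot(X\times Y)\bigr)U\,,&
\nabla^g_XU&=\tfrac12\,w\times X\,,\\
\nabla^g_UX&=\tfrac12\,w\times X-(\kappa\cdot X)U\,,&\nabla^g_UU&=\kappa\,.
\end{align*}
Hence (these are O'Neill's formulae, see \cite[Chapter 9]{Bes})
\begin{align*}
\Ric^g(X,X)&=\Ric^h(X,X)-\tfrac12|w\times X|^2+(\nabla_X\kappa)\cdot X-(\kappa\cdot X)^2\,,\\
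\Ric^g(X,U)&=\bigl(\tfrac12\curl w-\kappa\times w\bigr)\cdot X\,,\\
\Ric^g(U,U)&=\dv\kappa-|\kappa|^2+\tfrac12|w|^2\,.
\end{align*}
With $a=\alpha|_\H=\frac12(\kappa+\nu)$ we also have
\begin{gather*}
(\nabla^g_X\alpha)(X)=(\nabla_Xa)\cdot X\,,\qquad(\nabla^g_U\alpha)(U)=\dot b-a\cdot\kappa\,,\\
(\nabla^g_X\alpha)(U)+(\nabla^g_U\alpha)(X)=(\nabla b+\dot a-a\times w+b\kappa)\cdot X\,.
\end{gather*}
Substitution in \eqref{e:ric} gives
\begin{align*}
\cR^M|_\H&=\cR^N-\tfrac12A\odot B-\tfrac12|w|^2h\,,\\
2\cR^M(X,U)&=(\curl w-K\times w-\dot K-E)\cdot X\,,\\
\cR^M(U,U)&=\Dv\kappa+\tfrac12|w|^2-2\dot b+2b^2\,.
\end{align*}
So \eqref{e:EW1}--\eqref{e:EW3} are the components of $\cR^M=(\sigma-\frac12|w|^2)g$.

The eigenvalues of $A\odot B$ are
$\frac12(A\cdot B-|A||B|)\le0\le\frac12(A\cdot B+|A||B|)$. By \eqref{e:EW1}, $\sigma$ is
therefore the middle eigenvalue of the basic tensor $\cR^N$, and the remaining assertions
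follow.
\end{proof}

We say that $\phi$ is \emph{of Killing type} if its fibres are locally generated by nowhere
zero conformal vector fields which preserve $D^M$.

\begin{lem}\label{lem:Killing}
Suppose that $D^M$ is Einstein--Weyl, and that $A$ and $B$ are basic and not both
identically zero. Then $\phi$ is of Killing type.
\end{lem}

\begin{proof}
The form $\kappa$ is basic, and it is closed by \eqref{e:bianchi}. So we may choose $h$ such
that $\kappa=0$. Then $\mathcal L_Ug=0$, $K=-\nu$ and $\mathcal L_U\alpha=\dot b\,\eta$. It
remains to show that $\dot b=0$.

By \eqref{e:EW2} and \eqref{e:EW3}, both $E$ and $\psi=2\dot b-2b^2$ are basic. Equations
\eqref{e:E} become
$$2b^2w+2bF+\psi w+\curl E+E\times\nu=0\,,\qquad 2b^2\nu+2bE+\cD\psi=0\,.$$
These are polynomials in $b$ with basic coefficients. If $\dot b\not\equiv0$, the
coefficients vanish. Then $w=\nu=0$, and so $A=B=0$, a contradiction.
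\end{proof}

\section{A construction of nontwistorial harmonic morphisms}\label{s:constr}

The construction starts from the following data.

\begin{defn}\label{defn:CB}
A \emph{coupled Beltrami system} is an oriented Riemannian three-manifold $(N,h)$, together
with one-forms $P$, $Q$, $\zeta$ and a constant $b$, such that
\begin{equation}\label{e:CB}
\begin{aligned}
\dif P+\zeta\wedge P&=*P\,,\qquad&\dif\zeta&=-\tfrac12P\wedge Q\,,\\
\dif Q-\zeta\wedge Q&=*Q\,,&\Ric^h&=\tfrac12P\odot Q+2b^2h\,.
\end{aligned}
\end{equation}
It is \emph{proper} if neither $P$ nor $Q$ is identically zero.
\end{defn}

\begin{prop}\label{prop:constr}
Given a coupled Beltrami system, define on $M=\R\times N$
\begin{equation}\label{e:model}
\begin{gathered}
\eta=\dif t-\zeta+\tfrac12\bigl(e^tP-e^{-t}Q\bigr)\,,\qquad g=h+\eta^2\,,\\
\alpha=\tfrac14\bigl(e^tP+e^{-t}Q\bigr)+b\,\eta\,,
\end{gathered}
\end{equation}
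and let $D^M$ be the Weyl connection with Lee form $\alpha$ with respect to $g$.

{\rm (i)} $D^M$ is Einstein--Weyl, with zero scalar curvature and coclosed Faraday form.

{\rm (ii)} The projection $\phi:(M,[g],D^M)\to(N,[h],\nabla^h)$ is a harmonic morphism.

{\rm (iii)} If the system is proper, the Faraday form is not identically zero, and there is
no open set on which $\phi$ is twistorial, whatever the orientation of $M$ and the Weyl
connection on $(N,[h])$.
\end{prop}

\begin{proof}
Put $K=\frac12(e^tP+e^{-t}Q)$ and $w=\frac12(e^tP-e^{-t}Q)$. By \eqref{e:CB}, we have
$\dif\zeta=K\wedge w$, $\dif K=(\dif t-\zeta)\wedge w+*K$ and
$\dif w=(\dif t-\zeta)\wedge K+*w$. Since $\dif t-\zeta=\eta-w$, we obtain
\begin{equation}\label{e:dK}
\dif\eta=\eta\wedge K+*w\,,\quad\dif K=\eta\wedge w+*K\,,\quad
\dif w=\eta\wedge K+K\wedge w+*w\,.
\end{equation}
So our notation agrees with that of Section \ref{s:eq}, with $\nu=0$, $A=e^tP$ and
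$B=e^{-t}Q$. As \eqref{e:alpha} holds, (ii) follows.

Take $\sigma=2b^2$. Then \eqref{e:EW1} is the last equation of \eqref{e:CB}. By
\eqref{e:dK}, $\dot K=w$ and $\curl w=w+K\times w$, which gives \eqref{e:EW2}. The
horizontal part of $\dif^2K=0$ is $\dv K+|w|^2=0$, which gives \eqref{e:EW3}. Hence $D^M$
is Einstein--Weyl and $\cR^M=(2b^2-\frac12|w|^2)g$. Also,
$$\dv_g\alpha+2|\alpha|^2=\tfrac12(\dv K-|K|^2)+\tfrac12|K|^2+2b^2=2b^2-\tfrac12|w|^2\,,$$
so the scalar curvature vanishes, by \eqref{e:ric}. The Hodge operator of $g$, for the
product orientation, interchanges $\dif\eta$ and $\dif K$. Therefore
$\dif\alpha=\frac12\dif K+b\,\dif\eta$ is coclosed. This proves (i).

Finally, $2\,\iota_U\dif\alpha=(b+\frac12)e^tP+(b-\frac12)e^{-t}Q$, while $\dot A=A$ and
$\dot B=-B$. Together with Remark \ref{rem:AB}(2), this proves (iii).
\end{proof}

\begin{rem}
If $Q=\zeta=0$ and $b=-\frac12$, then $D^M$ is the Levi-Civita connection of $e^{-t}g$, and
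we recover the Beltrami fields construction of \cite{PW-new}.
\end{rem}

Explicit proper systems are given in Example \ref{exm:S3}. The next result shows that
there are many more.

\begin{prop}\label{prop:CK}
Let $h_0$ be a metric and $P_0$, $Q_0$ one-forms on a surface $\Sigma$, and let $b\in\R$.
Then, locally, $\Sigma$ embeds in a coupled Beltrami system with constant $b$ so that
$h$, $P$, $Q$ pull back to $h_0$, $P_0$, $Q_0$.
\end{prop}

\begin{proof}
We seek $h=\dif r^2+h_r$, $P$, $Q$ and $\zeta$, with $\zeta(\partial_r)=0$, near
$\{0\}\times\Sigma$ in $\R\times\Sigma$. Put
\begin{align*}
\mathcal P&=\dif P+\zeta\wedge P-*P\,,&\mathcal Z&=\dif\zeta+\tfrac12P\wedge Q\,,\\
\mathcal Q&=\dif Q-\zeta\wedge Q-*Q\,,&\mathcal E&=\Ric^h-\tfrac12P\odot Q-2b^2h\,,
\end{align*}
and $\widehat{\mathcal E}=\mathcal E-\frac12(\trace\mathcal E)h$. The equations
\begin{gather*}
\iota_{\partial_r}\mathcal P=\iota_{\partial_r}\mathcal Q=\iota_{\partial_r}\mathcal Z=0\,,
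\qquad\mathcal E|_{\ker\dif r}=0\,,\\
\dv P+\zeta\cdot P=\dv Q-\zeta\cdot Q=0
\end{gather*}
form a Cauchy--Kovalevskaya system, of order one in $P$, $Q$, $\zeta$ and of order two in
$h_r$.

We complete the initial data as follows. Choose $\zeta$ on $\Sigma$ so that $\mathcal Z$
pulls back to zero. Next, choose $P(\partial_r)$ and $Q(\partial_r)$ so that $\mathcal P$ and
$\mathcal Q$ pull back to zero. Finally, choose the second fundamental form $s$ so that
$\widehat{\mathcal E}(\partial_r,\cdot)=0$ along $\Sigma$. By the Gauss and Codazzi
equations, this last condition prescribes $\det s$ and $\nabla_2s_{1j}-\nabla_1s_{2j}$,
$j=1,2$. Taking $s_{11}\neq0$ and eliminating $s_{22}$, we get a Cauchy--Kovalevskaya system
for $s_{11}$, $s_{12}$ with respect to the second coordinate. So $s$ exists locally.

The solution with these initial data satisfies
\begin{gather*}
\dif\mathcal P+\zeta\wedge\mathcal P=\mathcal Z\wedge P\,,\qquad
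\dif\mathcal Q-\zeta\wedge\mathcal Q=-\mathcal Z\wedge Q\,,\\
2\,\dif\mathcal Z=\mathcal P\wedge Q-P\wedge\mathcal Q\,.
\end{gather*}
These are linear homogeneous ordinary differential equations in $r$, and thus
$\mathcal P=\mathcal Q=\mathcal Z=0$. It follows that
$$\dv\bigl(2P\odot Q-(P\cdot Q)h\bigr)=(\dv P)Q+(\dv Q)P-P\times\curl Q-Q\times\curl P=0\,.$$
By the contracted Bianchi identity, $\dv\widehat{\mathcal E}=0$. As
$\mathcal E|_{\ker\dif r}=0$, this is a linear homogeneous Cauchy--Kovalevskaya system for
$\widehat{\mathcal E}(\partial_r,\cdot)$, with zero initial data. Hence $\mathcal E=0$.
\end{proof}

\begin{rem}
Fix $b$. The $k$-jets of the pairs $(h_0,P_0\odot Q_0)$ fill an open set in a space of
dimension $6\binom{k+2}2$. For a given $h$, they are determined by the $(k+1)$-jet of the
embedding, which has $3\binom{k+3}2$ parameters. The difference is unbounded, so no
finite-dimensional family contains all the proper systems, up to local isometry.
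\end{rem}

\section{The equations along the fibres}\label{s:fibres}

We return to the notation of Section \ref{s:eq}, and prove the converse of Proposition
\ref{prop:constr}.

\begin{prop}\label{prop:key}
Let $\phi:(M^4,c_M,D^M)\to(N^3,c_N,D^N)$ be a submersive harmonic morphism, with $D^M$
Einstein--Weyl. Suppose that neither $A$ nor $B$ is identically zero, and that they are not
both basic. Then, near each point of $M$, the map $\phi$ is obtained from a proper coupled
Beltrami system as in Proposition \ref{prop:constr}.
\end{prop}

We first record some identities. Suppose that $f$ is a function such that
$$P=e^{-f}A\quad\text{and}\quad Q=e^fB$$
are basic, and such that $\mu=\dot f$ is nowhere zero. We use $f$ as a coordinate along
the fibres. A prime denotes $\partial/\partial f$, and a subscript $0$ on an operator means
that $f$ is held constant. Thus $K'=w$ and $w'=K$. Put
$$\zeta=\nabla f+w\,,\qquad\gamma=2\dot b-2b^2+\tau\,.$$
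By the chain rule, \eqref{e:bianchi}, \eqref{e:EW2} and \eqref{e:EW3} become
\begin{align}
\mu K&=\curl_0K+\zeta\times w+F\,,&0&=\Dv_0w+\zeta\cdot K\,,\label{e:f1}\\
\mu w&=\curl_0w+\zeta\times K-E\,,&\gamma&=\Dv_0K+\zeta\cdot w\,.\label{e:f2}
\end{align}
Applying \eqref{e:comm} to $f$ gives $\dot\zeta=\cD\mu$ and $\curl\zeta=\curl w-\mu w$. In
view of \eqref{e:EW2}, these say that
\begin{align}
\mu\zeta'-\mu'(\zeta-w)&=\cD_0\mu\,,\label{e:f3}\\
\curl\zeta&=E+K\times w\,.\label{e:f4}
\end{align}

We treat the sum of a scalar and a horizontal vector as a quaternion, with
$XY=-X\cdot Y+X\times Y$ for vectors $X$, $Y$. Put
$$Z=\mu+\zeta\,,\quad G=\gamma+E\,,\quad p=\curl P+\Dv P\,,\quad q=\curl Q-\Dv Q\,.$$
The sum and the difference of \eqref{e:f1} and \eqref{e:f2} give
\begin{equation}\label{e:quat}
e^fPZ=e^fp+F-G\,,\qquad e^{-f}ZQ=e^{-f}q+F+G\,,
\end{equation}
and the definitions of $\gamma$ and $E$ give
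\begin{equation}\label{e:G}
G=2b'(Z-w)+2\cD_0b-2b^2+\tau\,.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:key}]
In Steps 1--3 we pass freely to smaller open sets. We may assume that $A$ and $B$ are
nowhere zero and, as $|A||B|$ is basic, we may choose $h$ so that $|A||B|=1$. Let
$f=\log|A|$, so that $|P|=|Q|=1$. The basic tensor $P\odot Q$ determines the pair $(P,Q)$ up
to order and a common sign. Hence $P$ and $Q$ are basic. As $A$ and $B$ are not both basic,
we may assume that $\mu$ is nowhere zero. Write
$$z=e^f\,,\qquad C=\cosh f\,,\qquad S=\sinh f\,.$$

\emph{Step 1: $Z$ and $G$ are rational in $z$.} Adding the equations \eqref{e:quat}, and
using $P^{-1}=-P$, we get
$$z^2Z-PZQ=-P(z^2p+2zF+q)\,.$$
The map $Y\mapsto-PYQ$ is an involution of the quaternions which commutes with left
multiplication by $P$. It is not $\pm\mathrm{Id}$, because $P$ is not central. So its
eigenspaces $\mathbb H_\pm$ are planes, on each of which left multiplication by $P$ is a
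rotation through a right angle. The component of $Z$ in $\mathbb H_\pm$ is found by dividing
by $z^2\pm1$. Therefore
\begin{equation}\label{e:Z}
Z=Z_0+\frac{Sv_1+v_2}{C}+\frac{Cu_1+u_2}{S}\,,\qquad v_2+u_2=-PF\,,
\end{equation}
where $Z_0$, $v_j\in\mathbb H_+$ and $u_j\in\mathbb H_-$ are real and basic. By
\eqref{e:quat}, $G$ is rational in $z$ as well.

\emph{Step 2: the residues of $Z$ are null.} Let $\Bbbk$ be the field of fractions of the
ring of complex valued analytic functions on a coordinate domain of $N$. The components of
$Z$, $G$ and $\nabla f=\zeta-w$ lie in $\Bbbk(z)$, and hence so do those of $\curl E$. Take
the scalar product of the first equation of \eqref{e:E} with $w$, and substitute
$2\dot b=2b^2-\tau+\gamma$. The result is a quadratic equation for $b$ over $\Bbbk(z)$, with
leading coefficient $2|w|^2\ne0$. Thus $b$ is algebraic over $\Bbbk(z)$.

Fix a complex number $z_0$ with $z_0^4=1$. The substitution $z=z_0e^x$ embeds $\Bbbk(z)$ in
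the field of Laurent series $\Bbbk((x))$. It extends to an embedding of $\Bbbk(z,b)$ in the
field of formal Puiseux series in $x$ over the algebraic closure of $\Bbbk$. Derivations
extend uniquely to algebraic extensions. So $\partial/\partial f$ corresponds to
$\partial/\partial x$, and the partial derivatives on $N$ act on the coefficients of the
series. In particular, \eqref{e:G} holds as an identity of series, and $\cD_0$ does not
lower the order in $x$.

By \eqref{e:Z} and \eqref{e:quat}, we can write
$$Z=Z_1x^{-1}+O(1)\,,\qquad G=-z_0PZ_1x^{-1}+O(1)\,.$$
We claim that $Z_1\overline{Z_1}=0$, where the bar is the linear extension of quaternionic
conjugation. We may suppose that $Z_1\neq0$.

Assume first that $b$ has order $-j<0$, so that $b'$ has order $-j-1$. The vector part of
\eqref{e:G} is
$$2b'(\zeta-w)=E-2\cD_0b\,,$$
and its right-hand side has order at least $-\max(1,j)$. Hence the Laurent series $\zeta-w$
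is $O(x)$. As $Z_1\ne0$, the function $\mu$ has a pole. By the first equation of
\eqref{e:f1}, $K$ vanishes at $x=0$. This means that $K=z_0P\sinh x$ and $w=z_0P\cosh x$.
The second equation of \eqref{e:f1} now reads $0=z_0\Dv P+z_0^2\,x+O(x^2)$, which is absurd.

Therefore $b=O(1)$, and \eqref{e:G} gives
$$2b'\bigl(Z_1x^{-1}+O(1)\bigr)=-z_0PZ_1x^{-1}+O(1)\,.$$
It follows that $b'=O(1)$, and that its constant term $\beta$ satisfies
$(2\beta+z_0P)Z_1=0$. Since $2\beta+z_0P\neq0$, multiplying on the right by
$\overline{Z_1}$ proves the claim.

For $z_0=\pm1$ we have $Z_1=u_1\pm u_2$, which is real. Hence $u_1=u_2=0$ and $v_2=-PF$.
For $z_0=\ii$ we have $Z_1=v_1-\ii v_2$, so $v_1$ and $v_2$ are orthogonal vectors of the
same length in the plane $\mathbb H_+$. Hence $v_1=\epsilon Pv_2=\epsilon F$, with
$\epsilon=\pm1$. Writing $Z_0=\mu_0+\zeta_0$, $\delta=P\cdot F$ and $H=P\times F$, we conclude
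that
\begin{equation}\label{e:muzeta}
\mu=\mu_0+\frac{\delta}{C}\,,\qquad\zeta=\zeta_0+\frac{\epsilon SF-H}{C}\,.
\end{equation}

\emph{Step 3: $F=0$.} Suppose, on the contrary, that $F$ is nowhere zero. We have
$w=Sk+Cl$, where $k=\frac12(P+Q)$ and $l=\frac12(P-Q)$. Inserting \eqref{e:muzeta} in
\eqref{e:f3}, we find
$$\frac{\epsilon\mu_0F+\delta k}{C^2}+\frac{S(\mu_0H+\delta\zeta_0)}{C^2}
-\frac{S\,\delta l}{C}+\frac{\epsilon\delta F-\cD\delta}{C}-(\delta k+\cD\mu_0)=0\,.$$
The functions $1/C^2$, $S/C^2$, $S/C$, $1/C$ and $1$ are linearly independent, so each of
the five terms vanishes. If $\delta\equiv0$, the first term gives $\mu=\mu_0=0$, which is
excluded. So we may assume that $\delta$ is nowhere zero. The third term gives $P=Q=k$. The
first then gives $F=\delta P$ and $\mu_0=-\epsilon$, the second gives $\zeta_0=0$, and the
last gives $\mu_0\nu=\delta P$.

Reversing both $\eta$ and the orientation of $N$ changes the sign of $\mu$. We may therefore
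assume that $\mu_0=1$, and then
$$K=CP\,,\quad w=SP\,,\quad F=\nu=\delta P\,,\quad\mu=1+\frac\delta C\,,\quad
\zeta=-\frac{\delta S}{C}P\,.$$
From \eqref{e:f1} we get $\curl P=P$ and $\Dv P=\delta$. From \eqref{e:f2} we then get
$E=\zeta$ and $\gamma=\delta/C$. By \eqref{e:f4}, $\curl E=E$. So the first equation of
\eqref{e:E} and the definition of $\gamma$ become
\begin{equation}\label{e:bdot}
2S\dot b=\frac{\delta S}{C}-2\delta b\,,\qquad2\dot b=2b^2-\tau+\frac\delta C\,.
\end{equation}
Eliminating $\dot b$, we obtain
\begin{equation}\label{e:bquad}
S(2b^2-\tau)+2\delta b=0\,.
\end{equation}
Differentiate this along $U$, using $\dot S=C+\delta$, and multiply by $SC/\delta$. By
\eqref{e:bquad} and the first equation of \eqref{e:bdot}, the result is
$$0=-2bC(C+\delta)+(2Sb+\delta)(S-2bC)=\delta S-2b-2C(2Sb^2+2\delta b)\,.$$
Using \eqref{e:bquad} again, we get $2b=S(\delta-2\tau C)$. Now \eqref{e:bquad} becomes
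$$(C^2-1)(\delta-2\tau C)^2+2\delta(\delta-2\tau C)-2\tau=0\,.$$
This is a polynomial identity in $C$ with basic coefficients. The coefficient of $C^4$ gives
$\tau=0$, and that of $C^2$ then gives $\delta=0$, a contradiction.

\emph{Step 4: the normal form.} By Step 3 and \eqref{e:muzeta}, $\mu$ and $\zeta$ are basic.
By \eqref{e:f3}, $\cD\mu=0$. Thus $D^N$ is the Levi-Civita connection of $\mu^2h$ and, with
respect to this metric, $\dot A=\pm A$ and $\dot B=\mp B$.

Now take any point of $M$. By analyticity, the Faraday form of $D^N$ vanishes everywhere. So
we can choose $h$ with $\nu=0$ on a connected neighbourhood of our point. The preceding
argument applies on an open subset of this neighbourhood. We multiply $h$ by a constant and,
if necessary, reverse both $\eta$ and the orientation of $N$, so that $\dot A=A$ and
$\dot B=-B$ on this subset. By analyticity, these relations hold on the whole neighbourhood.

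Let $t$ be a function with $\dot t=1$. Then $P=e^{-t}A$ and $Q=e^tB$ are basic, and
\eqref{e:f1}--\eqref{e:G} hold with $f=t$, $\mu=1$ and $\nu=F=0$. By \eqref{e:f3}, $\zeta$ is
basic. From \eqref{e:quat},
$$G=e^t(p-PZ)=e^{-t}(ZQ-q)\,,$$
and both brackets are basic, so $G=0$. Thus $\nabla b=0$ and $\gamma=0$. As $w\not\equiv0$,
\eqref{e:E} gives $\dot b=0$. Hence $b$ is constant and $\sigma=2b^2$.

The vector parts of \eqref{e:quat}, together with \eqref{e:f4} and \eqref{e:EW1}, are now the
equations \eqref{e:CB}. Finally, $\dif t=\eta+\zeta-w$ and \eqref{e:alpha} give
\eqref{e:model}.
\end{proof}

\section{Harmonic morphisms to surfaces and the self-dual curvature}\label{s:curv}

Let $(M^4,c,D)$ be an oriented Einstein--Weyl space, and let $\V$ be a two-dimensional
foliation which produces harmonic morphisms; that is, $\V$ is locally defined by submersive
harmonic morphisms. Locally there is a positive almost Hermitian structure $J$, unique up to
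sign, which preserves $\V$. We call $\V$ \emph{positive} if $J$ is integrable. We need two
facts from \cite[Corollary 6.1, Proposition 3.9]{LP} (cf.\ \cite{Woo}):

(F1) $\V$ is positive for at least one of the two orientations.

(F2) If $\V$ is positive, then $D_XJ=0$ for all $X\in\V$.

Choose a representative $g$ of $c$, and let $R_0(X,Y)$ be the skew-adjoint part of the
curvature $R(X,Y)$ of $D$. Define an endomorphism $T$ of $\Lambda^2TM$ by
$$g\bigl(T(X_1\wedge X_2),X_3\wedge X_4\bigr)=g\bigl(R_0(X_1,X_2)X_3,X_4\bigr)\,.$$
As $D$ is Einstein--Weyl, $T$ preserves $\Lambda^+$ and $\Lambda^-$. The trace free symmetric
part of $T^+=T|_{\Lambda^+}$ is, up to sign, the self-dual Weyl tensor $W^+$, and its skew
part is given by the self-dual part of the Faraday form (see \cite{PS}, \cite{Cal-F}).

For Einstein metrics, the next lemma is contained in the Riemannian Goldberg--Sachs theorem.

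\begin{lem}[cf.\ \cite{AG}]\label{lem:T}
Let $\V$ be positive and let $\omega\in\Lambda^+$ be the K\"ahler bivector of $J$. Then
$\omega$ is an eigenvector of $T^+$, and the endomorphism induced by $T^+$ on the Euclidean
plane $\Lambda^+/\R\omega$ commutes with rotations.
\end{lem}

\begin{proof}
Let $\{V,Y\}$ be a local frame of $T^{0,1}M$, with $V$ tangent and $Y$ normal to $\V$. The
complex distribution $\mathscr K$ spanned by $V$, $\overline V$, $Y$ is the kernel of the
differential of a holomorphic function defining $\V$. So it is involutive.

The bundle $T^{0,1}M$ is parallel in the direction $X$ if and only if $g(D_XV,Y)=0$. This
holds for $X=V,\overline V$ by (F2). It holds for $X=Y$ because
$g(D_YV,Y)=g([Y,V],Y)=0$. Hence $R(X_1,X_2)$ preserves $T^{0,1}M$ whenever
$X_1,X_2\in\mathscr K$. With $\varepsilon=V\wedge Y$, we obtain
$$g(T\varepsilon,\varepsilon)=0\,,\qquad g\bigl(T(V\wedge\overline V),\varepsilon\bigr)=0\,.$$
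The self-dual part of $V\wedge\overline V$ is a nonzero multiple of $\omega$, so the second
equation says that $g(T\omega,\varepsilon)=0$. Now $\varepsilon$ and $\overline\varepsilon$
span the two null lines of the complexification of $\omega^\perp\subseteq\Lambda^+$. As $T$
is real, $T\omega\in\R\omega$. By the first equation, the induced endomorphism of the
quotient preserves both null lines, as required.
\end{proof}

\begin{prop}\label{prop:two}
If $(M^4,c,D)$ carries two distinct positive foliations, then either $W^+=0$, or both
foliations determine the same Hermitian structure $\pm J$ and $DJ=0$.
\end{prop}

\begin{proof}
Let $J_1$, $J_2$ be the Hermitian structures of the foliations $\V_1$, $\V_2$. If
$J_1\equiv\pm J_2$ then, on a dense open set, $\V_1$ and $\V_2$ are distinct complex lines.
They span $TM$ there, and (F2) gives $DJ_1=0$.

Otherwise, $\omega_1$ and $\omega_2$ are linearly independent on a dense open set. Work at a
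point of this set. By Lemma \ref{lem:T}, $T^+\omega_j=\lambda_j\omega_j$ for $j=1,2$. The
endomorphism induced on $\Lambda^+/\R\omega_1$ commutes with rotations and has the class of
$\omega_2$ as a real eigenvector. So it is multiplication by $\lambda_2$. The same holds with
the indices interchanged, and thus
$$\operatorname{im}(T^+-\lambda_2)\subseteq\R\omega_1\,,\qquad
\operatorname{im}(T^+-\lambda_1)\subseteq\R\omega_2\,.$$
It follows that $(\lambda_1-\lambda_2)\,\mathrm{Id}_{\Lambda^+}$ has rank at most two, so
$\lambda_1=\lambda_2$. The image of $T^+-\lambda_1$ then lies in
$\R\omega_1\cap\R\omega_2=\{0\}$. Hence $T^+$ is scalar and $W^+=0$.
\end{proof}

\section{Classification of the harmonic morphisms}\label{s:main}

We begin with two-dimensional fibres. The following is the sharp form of
\cite[Theorem 6.4]{LP}, where five foliations are required.

\begin{thm}\label{thm:three}
Let $(M^4,c_M,D^M)$ be an Einstein--Weyl space. For $x\in M$, let $n(x)$ be the number of
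germs at $x$ of two-dimensional foliations which produce harmonic morphisms. The following
are equivalent:

{\rm (i)} $n(x)\geq3$.

{\rm (ii)} $n(x)$ is infinite.

{\rm (iii)} Near $x$, either $D^M$ is the Weyl connection of a Hermitian structure $J$
(that is, $D^MJ=0$), or $D^M$ is the Levi-Civita connection of an Einstein representative of
$c_M$ which is anti-self-dual for one of the orientations.

The number three cannot be replaced by two.
\end{thm}

\begin{proof}
Suppose that (i) holds. By (F1), two of the foliations are positive for the same orientation
of a neighbourhood of $x$. By Proposition \ref{prop:two}, either $D^MJ=0$ for a Hermitian
structure $J$, or $W^+=0$. An anti-self-dual Einstein--Weyl connection is, locally, the
Levi-Civita connection of an Einstein metric or the Obata connection of a hyper-Hermitian
structure \cite{PS}, \cite{Cal-F}. So (iii) holds in all cases.

The implication (iii)$\Rightarrow$(ii) is known: one uses the holomorphic functions of $J$ in
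the first case, and the construction of \cite{Woo} in the second (see the proof of
\cite[Theorem 6.4]{LP}). The implication (ii)$\Rightarrow$(i) is trivial.

For the last assertion, consider the Riemannian Kerr metric
$$g=(r^2-y^2)\Bigl(\frac{\dif r^2}{X}+\frac{\dif y^2}{Y}\Bigr)
+\frac{X(\dif u+y^2\dif v)^2+Y(\dif u+r^2\dif v)^2}{r^2-y^2}\,,$$
where $X=r^2-2r-1$, $Y=1-y^2$, $r>1+\sqrt2$ and $|y|<1$. It is Ricci-flat, and neither $W^+$
nor $W^-$ vanishes. As Ricci-flat K\"ahler surfaces are anti-self-dual, (iii) fails at every
point. Let
$$\phi_\pm=v+\ii\Bigl(\int\frac{\dif r}{X}\pm\int\frac{\dif y}{Y}\Bigr)\,.$$
The gradients of the real and imaginary parts of $\phi_\pm$ are orthogonal, and both have
square norm $(X^{-1}+Y^{-1})/(r^2-y^2)$. Moreover,
$$(r^2-y^2)\Delta\phi_\pm=\partial_r(X\partial_r\phi_\pm)+\partial_y(Y\partial_y\phi_\pm)=0\,.$$
So $\phi_+$ and $\phi_-$ are submersive harmonic morphisms. Their fibres, which are tangent to
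$\partial_u$ and $X\partial_r\mp Y\partial_y$, are distinct. Hence $n\equiv2$.
\end{proof}

We turn to one-dimensional fibres, with no assumption on the codomain.

\begin{thm}\label{thm:4to3}
Let $\phi:(M^4,c_M,D^M)\to(N^3,c_N,D^N)$ be a submersive harmonic morphism from an
Einstein--Weyl space to a Weyl space. Then exactly one of the following holds.

{\rm (i)} $D^N$ is Einstein--Weyl.

{\rm (ii)} $D^N$ is not Einstein--Weyl, and $\phi$ is of Killing type.

{\rm (iii)} Near each point, there is a proper coupled Beltrami system $(h,P,Q,\zeta,b)$ such
that $h$ represents $c_N$, $D^N=\nabla^h$, the structure $(c_M,D^M)$ is given by
\eqref{e:model}, and $\phi$ is the projection.

Conversely, the orbits of any nowhere zero conformal vector field which preserves $D^M$
produce harmonic morphisms, and any proper coupled Beltrami system gives a harmonic morphism
of type {\rm (iii)} from an Einstein--Weyl space.
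\end{thm}

\begin{proof}
By Remark \ref{rem:AB}(1), the conditions ``$A\odot B=0$'' and ``$A$ and $B$ are basic'' do
not depend on our local choices. By analyticity, each of them holds either everywhere or on
no open set. By Proposition \ref{prop:EW}, the first is equivalent to (i). If the first fails
and the second holds, Lemma \ref{lem:Killing} gives (ii). If both fail, Proposition
\ref{prop:key} gives (iii).

Now let a nowhere zero conformal vector field preserve $D^M$. Take the representative $g$ for
which it has unit length, and call the field $U$. Then $U$ is a Killing field, so that locally
$g=h+\eta^2$ with $\kappa=0$, and $w$ and $\alpha|_\H$ are basic. By \eqref{e:alpha}, the
projection to the local orbit space is a harmonic morphism precisely for the Weyl connection
with Lee form $\nu=2\alpha|_\H$. Together with Proposition \ref{prop:constr}, this proves the
converse.

It also shows that $A$ and $B$ are basic in case (ii). In case (iii) neither is basic, and
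$A\odot B\not\equiv0$. So the three cases are mutually exclusive.
\end{proof}

The maps in case (i) are the ones described by \cite[Theorem 6.6]{LP}. Locally, they are
twistorial and $(M^4,c_M)$ is anti-self-dual. Furthermore, either $N$ is a Gauduchon--Tod
space and $D^M$ is the induced Obata connection, or $D^M$ comes from an Einstein metric of
nonzero scalar curvature whose contact distribution contains the fibres of the twistorial
representation of $\phi$.

We can now answer the question of \cite[Remark 6.3]{LP}.

\begin{cor}\label{cor:twist}
A map $\phi$ as in Theorem \ref{thm:4to3} is locally twistorial, for some orientation of $M$
and some Weyl connection on $(N^3,c_N)$, if and only if it is not of type {\rm (iii)}. Each of
the following conditions excludes that type:

{\rm (a)} The scalar curvature of $D^M$ is not identically zero.

{\rm (b)} Locally, $D^M$ is the Levi-Civita connection of an Einstein metric.

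{\rm (c)} $(M^4,c_M,D^M)$ is an open subset of a compact Einstein--Weyl space.
\end{cor}

\begin{proof}
The first assertion follows from Remark \ref{rem:AB}(2) and the preceding proof. By
Proposition \ref{prop:constr}, in case (iii) the scalar curvature vanishes, and the Faraday
form is coclosed and not identically zero. This is incompatible with (a) and with (b). Under
(c), analyticity would make the Faraday form coclosed on the whole compact space. Being
exact, it would vanish.
\end{proof}

\begin{rem}\label{rem:complex}
Theorem \ref{thm:4to3} does not extend to the complex analytic category. With $\nu=0$ and
$b=0$, take
$$h=2\,\dif u\,\dif v+\dif x^2-\tfrac14e^{2ux}\dif u^2\,,\qquad
\eta=\dif t+e^{ux}\cos(ut)\,\dif u\,.$$
For a suitable orientation, $A=\ii u\,e^{u(x+\ii t)}\dif u$ and
$B=-\ii u\,e^{u(x-\ii t)}\dif u$. As $\Ric^h=\frac12u^2e^{2ux}\dif u^2$, and $e^{ux}\cos(ut)$
is harmonic in $(x,t)$, equations \eqref{e:EW1}--\eqref{e:EW3} hold with $\sigma=0$. Here
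$D^N=\nabla^h$ and $\dot A=\ii uA$. The factor $\ii u$ is not constant, so the projection is of
none of the three types.
\end{rem}

\begin{exm}\label{exm:S3}
Let $h$ be the left-invariant metric on $S^3$ with a positive orthonormal coframe such that
$\dif e^1=\lambda_1\,e^2\wedge e^3$, and cyclically, where all $\lambda_j>0$. Its Ricci tensor
is diagonal, with entries $\frac12\bigl(\lambda_1^2-(\lambda_2-\lambda_3)^2\bigr)$, and
cyclically.

1) For $(\lambda_1,\lambda_2,\lambda_3)=(1,\frac12,\frac12)$ we have
$\Ric^h=\frac12\,e^1\otimes e^1$. So $P=Q=e^1$, $\zeta=0$, $b=0$ is a proper coupled Beltrami
system. Therefore
$$g=h+(\dif t+\sinh t\;e^1)^2\,,\qquad\alpha=\tfrac12\cosh t\;e^1$$
is an Einstein--Weyl structure on $\R\times S^3$, and \emph{its projection onto the Berger
sphere $(S^3,h)$ is a harmonic morphism which is nowhere twistorial}. The domain is
$U(2)$-invariant, and so belongs to the class of Einstein--Weyl spaces studied in \cite{Bon}.
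Complexifying this map gives a negative answer to the question in the complex analytic
category as well.

2) For $\frac15<s<\frac12$, put
\begin{gather*}
\lambda_1=3s+\sqrt{s-s^2}\,,\qquad\lambda_2=3s-\sqrt{s-s^2}\,,\qquad\lambda_3=4s\,,\\
x^2=4s(1-\lambda_2)\,,\qquad y^2=4s(\lambda_1-1)\,,\qquad b^2=5s^2-s\,.
\end{gather*}
The Ricci eigenvalues are $2b^2+\frac12x^2$, $2b^2-\frac12y^2$ and $2b^2$, and
$$P=xe^1+ye^2\,,\qquad Q=xe^1-ye^2\,,\qquad\zeta=\frac{xy}{4s}\,e^3$$
satisfy \eqref{e:CB}. This gives a one-parameter family of nontwistorial harmonic morphisms
$\R\times S^3\to S^3$ with $P\wedge Q$ nowhere zero.
\end{exm}

\end{document}
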